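# Identifying WIMP dark matter without knowing its mass or velocity distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** A particle seen both at the LHC and in a direct detection experiment may be only a minor component of the dark matter. Within the axial-vector simplified model, we show that monojet and nuclear recoil data cannot settle this question, and that adding the dijet signal of the mediator can. We prove a sharp lower bound on the dark matter fraction. It holds for every velocity distribution and every WIMP mass below half the mediator mass, and it allows for additional invisible decays, additional annihilation channels and entropy injection. For a given halo, we prove under explicit conditions that the reconstructed relic density is unique, and that an error on the recoil count is amplified by at most 7/4. For the benchmark of Bertone et al., the expected signals imply a fraction of at least 0.25 in any halo. With LHC errors scaled from that study, the 68% range of $\Omega_\chi h^2$ shrinks from a factor of 15 to a factor of 3.6–5.5.

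## 1 Introduction

Cosmological observations fix the density of dark matter precisely, but leave its composition open. Weakly interacting massive particles (WIMPs) are among the most testable candidates, because the couplings that set their abundance at freeze-out also control their production at colliders and their scattering on nuclei. A discovery in both channels would raise an immediate question: how much of the dark matter has been found?

Bertone et al. [1] addressed this question by fitting mock monojet and LZ signals in a simplified model with an axial-vector mediator. They obtained $\Omega_\chi h^2\in[0.12,1.77]$ and a WIMP mass in $[119,213]$ GeV at 68% credibility, and interpreted the agreement with the measured abundance as an identification. Their fit adopts the Standard Halo Model and assigns the whole local density to the new particle. Its precision is limited by the poorly measured mass.

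Several earlier studies supply ideas that we use.

- A thermal subcomponent can scatter as often as a dominant one [2], so collider data are needed to bound its density from below [3]. Ref. [4] showed, for neutralinos, that scaling the local density with the relic density improves the reconstruction.
- Frandsen et al. [5] bounded the scattering cross-section using the visible and invisible decays of a vector mediator, for WIMPs much lighter than the mediator. The interplay of monojets and dijets was developed in refs. [6–8].
- The closest work is by Blennow et al. [9]. They derived a halo-independent lower bound on density times cross-section, and from it a test of freeze-out that applies to subcomponents (see also ref. [10]). They also bounded the local density using monojet limits, at a fixed WIMP mass and with the mediator width held fixed.

These bounds on the density do not cover an unknown mass. As the WIMP mass approaches half the mediator mass, the invisible width stops constraining the coupling, and a rare particle can account for the signals.

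In this study we use freeze-out to exclude that region, and then eliminate the mass altogether. The model and benchmarks are given in section 2 and the signals in section 3. Section 4 contains our two theorems, which are applied in section 5. We conclude in section 6 and collect the longer derivations in the appendices. All numbers are evaluated from the formulae below, without simulations.

## 2 Simplified model and benchmark points

A Dirac fermion $\chi$ of mass $m$ couples to a mediator of mass $M$ through

$$\mathcal L=-g_\chi Z'_\mu\,\bar\chi\gamma^\mu\gamma_5\chi-g_q\sum_q Z'_\mu\,\bar q\gamma^\mu\gamma_5 q .$$

We write

$$G=g_q^2g_\chi^2,\qquad r=\frac{2m}{M},\qquad \beta=\sqrt{1-r^2},\qquad \xi=\frac{\Omega_\chi h^2}{0.12}.$$

Five quarks are taken to be massless, and $m_t=173$ GeV. The partial widths are

$$\Gamma_\chi=\frac{g_\chi^2\beta^3M}{12\pi},\qquad \Gamma_q=\frac{Ng_q^2M}{12\pi},\qquad N=15+3\Big(1-\frac{4m_t^2}{M^2}\Big)_+^{3/2}.\tag{1}$$

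### 2.1 Thermal freeze-out abundance

Let $\Gamma=\gamma M$ be the total width, included in the transverse part of the propagator, and let $\beta_i=(1-4m_i^2/s)^{1/2}$. The annihilation cross-section into quarks is

$$\sigma=\frac{3G}{\pi}\sum_q\beta_q\left[\frac{s\beta_\chi\beta_q^2}{12\,[(s-M^2)^2+M^2\Gamma^2]}+\frac{m^2m_q^2}{s\beta_\chi M^4}\right].\tag{2}$$

With $x=m/T$, the yield of $\chi$ obeys [11]

$$Y'=-\lambda\,(Y^2-Y_{\rm eq}^2),\qquad \lambda=\sqrt{\frac{\pi}{45}}\,M_{\rm Pl}\,g_*^{1/2}\,\frac{m\langle\sigma v\rangle}{x^2},\qquad Y_{\rm eq}=\frac{45\,x^2K_2(x)}{2\pi^4h_{\rm eff}} .\tag{3}$$

We set $g_*^{1/2}=9$ and $h_{\rm eff}=80$, and start in equilibrium at $x=1$. Counting antiparticles, the exact solution gives the fraction

$$\xi_{\rm th}(m,G)=4.57\times10^9\,(m/{\rm GeV})\,Y(\infty).$$

### 2.2 Two benchmarks with the same signals

Benchmark 1 is the axial-vector point of ref. [1]. It has since come into conflict with the LZ limit [12], and we keep it to allow a direct comparison. Our theorems do not depend on this choice.

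| | Benchmark 1 | Benchmark 2 |
|---|---|---|
| $m$, $M$ [GeV] | 218, 580 | 218, 580 |
| $g_\chi$, $g_q$ | 1, 0.1 | 3, 0.0813 |
| Fraction $\xi$ | 1 | 0.168 |
| Width $\gamma$ | 0.012 | 0.071 |
| Monojet strength $a$ | $6.34\times10^{-3}$ | $6.34\times10^{-3}$ |
| Dijet strength $b$ | $3.66\times10^{-3}$ | $0.27\times10^{-3}$ |
| LZ signal events $n$ | 13.06 | 13.06 |

**Table 1.** The two benchmarks. The observables are defined in section 3.

Benchmark 2 belongs to a family of look-alikes. At fixed masses, the monojet signal depends only on $a=g_q^2\,{\rm BR}_{\rm inv}$, and the recoil spectrum only on $\xi G$. Both are unchanged if, for any $g_\chi>1$, we take

$$g_q^2=\frac{a\,g_\chi^2\beta^3}{g_\chi^2\beta^3-Na},\qquad \xi=\frac{0.01}{G}.$$

This family is also approximately thermal, since $\xi_{\rm th}\propto1/G$ up to a logarithm [2]. For benchmark 2 the logarithm raises $\xi$ and $n$ by about 20%, less than the Poisson error on $n$.

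### 2.3 Assumptions and limitations

We work at tree level, and use the narrow-width approximation at the LHC. We assume the following.

- **(A1)** We have $2m<M$ and $g_\chi^2\le4\pi$. The mediator may have further decay channels, provided they are invisible.
- **(A2)** The recoil excess is caused by $\chi$, whose local density is $\xi\rho_\odot$ [4]. Its velocity distribution is arbitrary.
- **(A3)** We have $\xi\le\kappa\,\xi_{\rm th}(m,G)$ for a specified $\kappa$.

The value $\kappa=1$ covers standard freeze-out, any additional annihilation into the plasma (appendix A), and any later entropy injection. A faster expansion rate or non-thermal production may require $\kappa>1$. We do not treat additional mediators.

## 3 Signals at the LHC and in direct detection

### 3.1 LHC signals

The position of a dijet peak gives $M$. The monojet and dijet rates then give

$$a=g_q^2\,{\rm BR}(Z'\to{\rm invisible}),\qquad b=g_q^2\,{\rm BR}(Z'\to q\bar q).$$

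By (A1), $a+b=g_q^2$ and $a/b\ge\Gamma_\chi/\Gamma_q$. Equation (1) therefore implies

$$\gamma=\frac{N(a+b)^2}{12\pi b},\qquad G\beta^3\le C\equiv\frac{N(a+b)^2a}{b}.\tag{4}$$

Equality holds in the minimal model, which has no further decays. This is the argument of ref. [5] with the threshold factor retained. For benchmark 1, $N=16.55$ and $C=2.868\times10^{-3}$.

### 3.2 Direct detection signals

Consider a target of mass $m_A$, and let $\mu_A$ be the reduced mass. The expected number of signal events is

$$n=\frac{\xi G}{M^4m}\,S(m),\qquad S(m)=\int dE\,R(E)\int_{v>\sqrt{2m_AE}/2\mu_A}d^3v\,\frac{f(\mathbf v)}{v}.\tag{5}$$

The response $R\ge0$ contains $\rho_\odot$, the exposure, the efficiency and the nuclear structure functions. It does not depend on $m$.

Exchanging the integrals and setting $q=2\mu_Av$ gives, for every normalised $f$,

$$S(m)\le\mu_AS_*,\qquad S_*=\max_q\,\frac2q\int_0^{q^2/2m_A}R\,dE .$$

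Equality holds when all particles have the speed corresponding to the maximising $q$. This is the bound of ref. [9], optimised over streams in the manner of ref. [13]. It follows that

$$\xi G\ge D\,(m+m_A),\qquad D\equiv\frac{nM^4}{m_AS_*}.\tag{6}$$

For the LZ signal of ref. [1], appendix C gives $D=1.586\times10^{-5}\ {\rm GeV}^{-1}$, with $m_A=121$ GeV.

## 4 Parameter reconstruction

### 4.1 A lower bound for every halo and mass

The largest coupling allowed by the LHC data and (A1) is

$$\bar G(m)=\min\{C/\beta^3,\ 4\pi(a+b)\}.$$

Using the width in eq. (4), define

$$m_*=\sup\big\{m<M/2:\ D(m+m_A)\le\kappa\,\bar G(m)\,\xi_{\rm th}(m,\bar G(m))\big\},\tag{7}$$

and write $\beta_*=\beta(m_*)$. If the set is empty, the proof below shows that the data exclude the assumptions.

**Theorem 1.** *Under (A1)–(A3), $m\le m_*$ and*

$$\boxed{\ \xi\ \ge\ \frac DC\,\min\big\{m_A,\ (m_*+m_A)\,\beta_*^3\big\}.\ }\tag{8}$$

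*If the second entry is the smaller one and $C/\beta_*^3\le4\pi(a+b)$, the bound is attained.*

*Proof.* Appendix A shows that $G\,\xi_{\rm th}(m,G)$ is non-decreasing in $G$ at fixed width. Equation (6) and (A3) then give

$$D(m+m_A)\le\xi G\le\kappa\,G\,\xi_{\rm th}(m,G)\le\kappa\,\bar G\,\xi_{\rm th}(m,\bar G),$$

so $m\le m_*$.

Equations (4) and (6) give $\xi\ge(D/C)(m+m_A)\beta^3$. Both $\ln(m+m_A)$ and $\ln(1-4m^2/M^2)$ are concave in $m$. The minimum of $(m+m_A)\beta^3$ on $[0,m_*]$ is therefore at an endpoint, which proves eq. (8).

Under the last two conditions $m_*<M/2$, so by continuity the inequality in eq. (7) is an equality at $m_*$. Take the minimal model with $m=m_*$, $g_q^2=a+b$ and $G=C/\beta_*^3$. Set $\xi=\kappa\xi_{\rm th}$ and choose the halo that saturates eq. (6). This point reproduces $M$, $a$, $b$ and $n$, and saturates eq. (8). ∎

The same proof applies to a vector mediator. One replaces $\beta^3$ by the threshold factor $\beta(1+r^2/2)$, which is also log-concave, and uses the corresponding $N$, $R$ and $\sigma$.

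The bound can be applied without solving eq. (3). Define

$$\Delta=\Big[1-r^2\Big(1+\frac5{3x}\Big)\Big]^2+\frac{115\,r^4}{72\,x^2}+\gamma^2,\qquad \Phi(m;x,\gamma)=3m_t^2\Big(1-\frac{m_t^2}{m^2}\Big)_+^{1/2}+\frac{15m^2}{x\Delta}.\tag{9}$$

Also let $J_0=1.575\times10^{-10}\ {\rm GeV}^{-2}$ and $\xi_{\rm eq}(x)=4.57\times10^9\,(M/2\,{\rm GeV})\,Y_{\rm eq}(x)$.

**Corollary.** *Suppose that some $x\ge1$ and $m_1<M/2$ satisfy $\Delta(m_1)\ge\Delta(M/2)$ and*

$$D(m_1+m_A)>\kappa\sqrt{\left[\frac{2\pi xJ_0M^4e^{15/(4x)}}{\Phi(m_1;x,\gamma)}\right]^2+\big[4\pi(a+b)\,\xi_{\rm eq}(x)\big]^2}.\tag{10}$$

*Then $m_*\le m_1$, and eq. (8) holds with $m_1$ in place of $m_*$.*

The proof is in appendix A. It uses neither a velocity expansion nor the freeze-out approximation, and remains valid on the resonance.

### 4.2 Reconstructing the relic density in a given halo

We now take the minimal model, so that $G=C/\beta^3$. From here on $\Phi(m)$ means $\Phi(m;24,0)$. We write the true fraction as

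$$\xi=k\,\xi_{\rm fo}(m),\qquad \xi_{\rm fo}(m)=\frac{48\pi J_0M^4\beta^3}{C\,\Phi(m)}.\tag{11}$$

The function $\xi_{\rm fo}$ is a closed form of the usual freeze-out estimate at $x=24$. The factor $k$ is defined by eq. (11), so it contains every correction to that estimate, including a non-standard cosmology. For benchmark 1 we find $\xi_{\rm fo}=1.10$, whereas the numerical calculation of ref. [1] gives $\xi=1$. Hence $k=0.91$ there.

**Theorem 2.** *Fix $M$ and the halo. Consider an interval of masses below $0.47M$ on which $S$ is positive and continuously differentiable, with $\nu\equiv d\ln S/d\ln m\le1$. On this interval $n/k$ determines $m$ uniquely, and*

$$\xi=\frac kC\,F\!\Big(\frac nk\Big),\qquad \frac25\le\alpha\equiv\frac{d\ln F}{d\ln(n/k)}\le\frac74,\tag{12}$$

*where $F$ does not depend on $a$ or $b$.*

The proof is in appendix B. The condition $\nu\le1$ says that the count per unit cross-section falls with mass, as it does for heavy WIMPs.

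The theorem controls finite errors as well as small ones. Any two sets of inputs with the same $M$ and with solutions in the interval satisfy

$$\ln\frac{\xi'}{\xi}=\bar\alpha\ln\frac{n'}n+(1-\bar\alpha)\ln\frac{k'}k-\ln\frac{C'}C\qquad\text{for some }\bar\alpha\in\Big[\frac25,\frac74\Big].$$

No mass measurement is needed. Errors in the freeze-out calculation are damped, since $|1-\bar\alpha|\le3/4$.

## 5 Results and interpretation

### 5.1 Benchmark 1: arbitrary halo

We first use the expected signals, with $\kappa=1$. Choosing $x=32$ and $m_1=251.5$ GeV gives

$$\Delta(m_1)=0.0446>\Delta(M/2)=0.0044,\qquad \Phi=7.30\times10^5\ {\rm GeV}^2 .$$

The two brackets in eq. (10) are $5.52\times10^{-3}$ and $1.46\times10^{-3}$. The right-hand side is thus $5.71\times10^{-3}$, below the left-hand side, $5.91\times10^{-3}$. With $C/D=180.8$ GeV and $\beta^3(m_1)=0.1234$, the corollary gives

$$\boxed{\ \xi\ge\frac{372.5\times0.1234}{180.8}>0.25\ }\tag{13}$$

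for every halo and every dark sector allowed by section 2.3.

Freeze-out is essential to this result. Equations (4) and (6) alone, which contain the ingredients of refs. [5, 9], give no positive bound when the mass is unknown. Adding $g_\chi^2\le4\pi$ gives only $\xi\ge0.05$, reached at $m=278$ GeV.

The corollary is conservative. We can estimate the optimal bound by replacing $\xi_{\rm th}$ with $0.91\,\xi_{\rm fo}$ in eq. (7). This gives $m_*\simeq234$ GeV and $\xi\gtrsim0.40$. Unlike eq. (13), this value relies on the freeze-out approximation.

### 5.2 Benchmark 1: Standard Halo Model

For this halo, $\nu<1$ when $m\ge100$ GeV (appendix C). Lighter WIMPs would be grossly overabundant, since $\xi_{\rm fo}$ decreases with $m$ and $\xi_{\rm fo}(100\ {\rm GeV})\approx90$. Masses above $0.47M$ were excluded in section 5.1. Theorem 2 therefore covers the entire remaining range.

The LZ error follows from the 13.06 signal and 2.37 background events of ref. [1]. The LHC errors are assumptions, which we scale from that paper to its luminosity of 100 fb$^{-1}$.

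- **Monojets.** The benchmark lies at the 95% limit obtained with 36 fb$^{-1}$ and a 3% background systematic, so the error on $a$ was then about 50%. With a 1% systematic it improves by a factor between 1.7 and 3. Including the 10% signal uncertainty gives 20–32%.
- **Dijets.** The benchmark rate is 0.74 of the limit obtained with 12.9 fb$^{-1}$ [14]. Statistical scaling gives a $4\sigma$ peak and a 25% error on $b$. We assume a 2% error on its position.

| Input | Relative error | $\partial\ln\xi/\partial\ln(\text{input})$ |
|---|---|---|
| $n$ | 30% | $1.40$ |
| $a$ | 20–32% | $-2.27$ |
| $b$ | 25% | $0.27$ |
| $M$ | 2% | $5.9$ |
| $k$ | 20% (assumed) | $-0.40$ |

**Table 2.** Error budget for benchmark 1. The derivatives are obtained in appendix B.

Treating the errors as independent and propagating them linearly gives $\sigma_{\ln\xi}=0.64$–$0.85$. The 68% intervals are

$$\Omega_\chi h^2\in[0.063,\,0.23]\quad(20\%\text{ on }a),\qquad \Omega_\chi h^2\in[0.051,\,0.28]\quad(32\%\text{ on }a),$$

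and $m=218\pm11$ GeV. The relic density intervals span factors of 3.6 and 5.5, compared with 15 in ref. [1], and use no prior. As in ref. [1], we omit uncertainties in $\rho_\odot$ and in nuclear structure. They would enter like an error on $n$.

The same propagation turns the estimate $\xi\gtrsim0.40$ for an arbitrary halo into a 90% lower limit of about 0.13–0.17.

The gain has two sources. The dijet rate measures $C$, and the scaling in (A2) turns the recoil count into a measurement of the mass. If the local density is held fixed instead, the exponent of $n$ has magnitude 3.5 at this benchmark, and it diverges near $m=M/4$.

Both treatments test the hypothesis that a thermal relic is all of the dark matter, but they differ in the alternatives they allow. Our interval refers to the actual abundance of a thermal relic, which may be subdominant.

### 5.3 Benchmark 2: a subcomponent

Benchmark 2 has the same monojet and recoil spectra as benchmark 1, and it satisfies the dijet limit. The analysis of ref. [1] would return the same posterior for both, and would identify a 17% component as the dark matter.

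Here its $C$ is six times larger, and exact inputs return $\Omega_\chi h^2\simeq0.02$. At 100 fb$^{-1}$ its dijet peak is too small to see. The data then give no upper limit on $C$, and eq. (8) correctly provides no identification.

## 6 Summary and conclusions

We have asked what fraction of the dark matter can be attributed to a particle seen at the LHC and underground. Monojet and recoil signals leave this fraction undetermined, and the dijet signal of the mediator supplies the missing information.

Theorem 1 gives the optimal lower bound from these rates, under the conditions stated there. It requires no halo model, mass measurement or prior, and it tolerates additional invisible channels and dilution. For the benchmark of ref. [1], the expected signals guarantee a quarter of the dark matter, and we estimate the optimal bound at 40%.

Theorem 2 shows that, in a given halo, the relic density is about as well determined as the rates themselves. The resulting interval is 1.6–2.1 times narrower in $\ln\Omega_\chi$ than that of ref. [1], at the same exposures. This forecast rests on scaled LHC errors and should be checked with a detector simulation. We have not improved the scalar benchmark of ref. [1], which has no observable dijet signal.

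## A Freeze-out estimates and proof of the corollary

**Monotonicity.** Since $Y_{\rm eq}$ decreases, the solution of eq. (3) satisfies $Y\ge Y_{\rm eq}$. Increasing $\lambda$ therefore lowers the right-hand side along the solution, and lowers $Y$ by the comparison principle. This justifies $\kappa=1$ for additional annihilation channels.

Next write $\lambda=G\hat\lambda$ and $Z=GY$. Then

$$Z'=-\hat\lambda\,(Z^2-G^2Y_{\rm eq}^2),\qquad Z(1)=G\,Y_{\rm eq}(1).$$

The right-hand side and the initial value both increase with $G$. Hence $G\xi_{\rm th}$ is non-decreasing in $G$.

**Upper bound on the yield.** Fix $x$ and put $Y_1=Y_{\rm eq}(x)$. At later times $x'$ we have $Y'\le-\lambda(Y^2-Y_1^2)$. The corresponding equality is solved by $Y_1\coth(Y_1\int_x^{x'}\lambda)$, which is infinite at $x'=x$ and so bounds $Y$ from above. Using $\coth^2z\le1+z^{-2}$ and $m<M/2$, we obtain

$$\xi_{\rm th}^2\le\xi_{\rm eq}(x)^2+\Big(\frac{J_0}{J}\Big)^2,\qquad J=\int_x^\infty\frac{\langle\sigma v\rangle}{x'^2}\,dx' .\tag{14}$$

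Here $J_0=4.57\times10^9\ {\rm GeV}^{-1}/(\sqrt{\pi/45}\,M_{\rm Pl}\,g_*^{1/2})$.

**Lower bound on $J$.** With $t=s/4m^2$, the thermal average is [11]

$$\langle\sigma v\rangle=\frac{4x}{K_2(x)^2}\int_1^\infty\sigma\,(t-1)\sqrt t\,K_1(2x\sqrt t)\,dt .$$

We use

$$K_1(z)\ge\sqrt{\frac\pi{2z}}\,e^{-z},\qquad K_2(x)\le\sqrt{\frac\pi{2x}}\,e^{-x}\Big(1+\frac{15}{8x}+\frac{105}{128x^2}\Big)\le\sqrt{\frac\pi{2x}}\,e^{-x+15/(8x)} .$$

The bound on $K_2$ follows by inserting $(1+z)^{3/2}\le1+3z/2+3z^2/8$ in its Laplace integral. Setting $y=2(\sqrt t-1)$ and $\epsilon=t-1\ge y$, we find

$$\langle\sigma v\rangle\ge\frac{4x^{3/2}}{\sqrt\pi}\,e^{-15/(4x)}\int_1^\infty\sigma\,\epsilon\,t^{1/4}e^{-xy}\,dt .$$

We retain two positive parts of eq. (2).

*The top-quark $s$-wave term.* Let $\beta_0=(1-m_t^2/m^2)_+^{1/2}$. This term is at least $3Gm_t^2\beta_0/(4\pi M^4\sqrt{t\epsilon})$. Using $dt=\sqrt t\,dy$, $\epsilon\ge y$ and $t\ge1$, its contribution to $\langle\sigma v\rangle$ is at least

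$$e^{-15/(4x)}\,\frac{3Gm_t^2\beta_0}{2\pi M^4}.$$

*The five light flavours.* They give $\sigma=5Gm^2\sqrt{t\epsilon}/(\pi M^4Q)$, where $Q=(1-r^2t)^2+\gamma^2$. Using $e^{-xy}\ge e^{-x\epsilon}$ and $t\ge1$, their contribution is at least

$$e^{-15/(4x)}\,\frac{15Gm^2}{\pi xM^4}\;\mathbb E\big[Q^{-1}\big],$$

where $\epsilon$ has a gamma distribution of shape $5/2$ and rate $x$.

In $J$, this last average is further averaged over the rate $x'\ge x$, with probability density $2x^2/x'^3$. The combined distribution has

$$\mathbb E[\epsilon]=\frac5{3x},\qquad \mathbb E[\epsilon^2]=\frac{35}{8x^2},\qquad {\rm Var}(\epsilon)=\frac{115}{72x^2}.$$

Thus $\mathbb E[Q]=\Delta$, and Jensen's inequality gives $\mathbb E[Q^{-1}]\ge1/\Delta$. Adding the two parts,

$$J\ge e^{-15/(4x)}\,\frac{G\,\Phi(m;x,\gamma)}{2\pi xM^4}.\tag{15}$$

**Proof of the corollary.** The function $\Delta$ is convex in $r^2$. Since $\Delta(m_1)\ge\Delta(M/2)$, we have $\Delta(m)\le\Delta(m_1)$ on $[m_1,M/2]$, and hence $\Phi(m)\ge\Phi(m_1)$ there.

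On this range, eqs. (14) and (15) with $\bar G\le4\pi(a+b)$ bound $\bar G\xi_{\rm th}$ by the square root in eq. (10). Meanwhile $D(m+m_A)\ge D(m_1+m_A)$. No $m\ge m_1$ can therefore satisfy the inequality in eq. (7). The concavity argument of Theorem 1, applied on $[0,m_1]$, completes the proof. ∎

## B Proof of Theorem 2

Substituting eq. (11) in eq. (5) gives

$$\frac nk=\frac{48\pi J_0\,S(m)}{m\,\Phi(m)},\qquad \frac{\xi C}{k}=\frac{48\pi J_0M^4\beta^3}{\Phi(m)}.\tag{16}$$

Let $u=r^2/\beta^2$ and $\varphi=d\ln\Phi/d\ln m$. The logarithmic derivatives of these two expressions with respect to $m$ are $-(1-\nu+\varphi)$ and $-(3u+\varphi)$. Hence

$$\alpha=\frac{3u+\varphi}{1-\nu+\varphi}.\tag{17}$$

We have $\nu\ge0$, because the minimum speed in eq. (5) falls with $m$. It remains to bound $\varphi$ from below.

Put $x=24$, $\bar\epsilon=5/(3x)$, $w=115/(72x^2)$ and $X=1-r^2(1+\bar\epsilon)$, so that $\Delta=X^2+wr^4$. Direct differentiation gives

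$$-\frac{d\ln\Delta}{d\ln m}-4u=\frac{4u}{\Delta}\,\big(\bar\epsilon X-wr^2\big).$$

This is non-negative when $r^2[1+21/(8x)]\le1$, which holds for $m\le0.47M$. It follows that the second term of $\Phi$ has logarithmic slope at least $2+4u$. It also follows that $\Delta/\beta^4$ decreases from its value 1 at $m=0$.

The first term of $\Phi$ is non-decreasing and absolutely continuous. Its ratio to the second term is

$$\frac x5\,\beta_0(1-\beta_0^2)\,\Delta\le\frac{24}5\cdot\frac{2}{3\sqrt3}\,\beta^4<2\beta^4=\frac{2}{(1+u)^2}.$$

Therefore

$$\varphi\ge\frac{2+4u}{1+2/(1+u)^2}\ge\max\Big\{\frac23,\ 4u\Big\},$$

where the bound by $4u$ is equivalent to $(1+u)^2\ge4u$.

Thus $n/k$ decreases strictly with $m$, which proves uniqueness and defines $F$. Finally, eq. (17) with $0\le\nu\le1$ gives

$$\frac25\le\frac{\varphi}{1+\varphi}\le\alpha\le1+\frac{3u}{\varphi}\le\frac74 .\qquad∎$$

**Values at benchmark 1.** We have

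$$u=1.299,\qquad \Phi=2.433\times10^5\ {\rm GeV}^2,\qquad \varphi=6.63,\qquad \nu=0.095,$$

so $\alpha=1.40$. With $B=a/(a+b)=0.634$, eq. (4) gives the exponents $-(1+2B)$ for $a$ and $2B-1$ for $b$.

Let $\psi=-\partial\ln\Phi/\partial\ln M=4.69$. By eq. (16), the exponent of $M$ is

$$4+3u+(1-\alpha)\psi-\frac{d\ln N}{d\ln M}=5.9,$$

and the mass responds as $\delta\ln m=(\delta\ln k-\delta\ln n+\psi\,\delta\ln M)/7.53$.

## C The xenon response

We extract $R$ from the six signal counts $n_i$ published in ref. [1]. We take $R$ to be constant in each bin, and neglect migration between bins and the isotope mass difference. At $m=218$ GeV, the minimum speed is $30.0\sqrt{E/{\rm keV}}$ km/s.

Let $\eta$ denote the velocity integral in eq. (5). We evaluate it at the bin centres for the truncated Maxwellian of ref. [1], with $v_0=220$ km/s and $v_{\rm esc}=544$ km/s. We take a detector speed of 232 km/s.

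A halo whose particles all have the minimum speed $v_j$ at the upper edge of bin $j$ would give $v_j^{-1}\sum_{i\le j}n_i/\eta_i$ events.

| Bin [keV] | 6–10 | 10–14 | 14–18 | 18–22 | 22–26 | 26–30 |
|---|---|---|---|---|---|---|
| $n_i$ | 3.94 | 2.96 | 2.22 | 1.68 | 1.28 | 0.98 |
| $1/\eta_i$ [km/s] | 286.4 | 296.6 | 307.3 | 318.5 | 330.2 | 342.5 |
| $v_j$ [km/s] | 94.8 | 112.1 | 127.2 | 140.6 | 152.8 | 164.2 |
| Single-speed count | 11.9 | 17.9 | 21.1 | 22.9 | 23.9 | 24.3 |

For piecewise constant $R$, the maximum lies at a bin edge. No halo can thus exceed the standard count by more than a factor of $24.3/13.06=1.86$. Since the benchmark has $\xi G=0.01$,

$$D=\frac{0.01}{1.86\times339\ {\rm GeV}}=1.586\times10^{-5}\ {\rm GeV}^{-1}.$$

The count-weighted mean of $-d\ln\eta/d\ln v$ is 0.27. Multiplying by $m_A/(m+m_A)$ gives $\nu=0.095$. For $m\ge100$ GeV the slope is at most about 1.2 throughout the window, so $\nu<0.7$.
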